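\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\tg{\tilde g}
\def\fl#1{\lfloor #1\rfloor}
\DeclareMathOperator{\Intt}{Int}
\DeclareMathOperator{\Cl}{Cl}

\title[Abundance of $k$-fold semi-monotone minimal sets]
{A short proof of the abundance of $k$-fold semi-monotone
minimal sets in circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of bimodal circle maps, Boyland showed that each irrational
interior point of the rotation interval carries a $(k-1)$-dimensional
disk of semi-Denjoy minimal sets that are ordered in the $k$-fold cover,
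and that nearby rationals $p/q$ carry on the order of $q^{k-1}$ periodic
orbits ordered in that cover. We give a short, self-contained proof. The
invariant sets come from one monotone iteration between two step
functions, which are built from a slow orbit and a fast orbit. The
construction uses no symbolic dynamics and applies to every continuous
degree-one circle map.
\end{abstract}

\maketitle

\section{Introduction}

When the rotation set of a degree-one circle map is a nontrivial
interval, its orbits travel around the circle at many different speeds.
How many well-ordered ways are there to travel at one given speed? There
is always at least one, since every number in the interval belongs to an
invariant set on which the lifted map preserves order (\cite{CGT, Mis}).
These sets are the one-dimensional counterparts of Aubry-Mather sets.

Many more appear when order is required only in a finite cover. Mather
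\cite{more} discovered this for area-preserving twist maps that lack an
invariant circle of a given irrational rotation number: there the Denjoy
minimal sets fill disks of every dimension. Boyland \cite{B} proved a
version for a class $\cG$ of bimodal circle maps. He calls an invariant
set \textit{$k$-fold semi-monotone (kfsm)} when it has a lift that is
ordered in the $k$-fold cover, and he considers those kfsm sets that lie
in the positive slope region of the map.

The following result contains his main theorem \cite[Theorem 1.2]{B} and
extends its existence statements to all continuous maps of degree one.
The definitions are in Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $g$ be a continuous degree-one circle map, let
$\alpha\in\Intt(\rho(g))$ be irrational, and let $k\geq 1$.
\begin{enumerate}[(a)]
\item With the weak topology, the space of kfsm semi-Denjoy minimal sets
of $g$ with rotation number $\alpha$ contains a $(k-1)$-dimensional disk.
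\item There is a $C>0$ such that, if $p_n/q_n\to\alpha$ in lowest terms,
then for large $n$ the map $g$ has at least $Cq_n^{k-1}$ kfsm periodic
orbits with rotation number $p_n/q_n$.
\item If $g\in\cG$, the sets in (a) and (b) can be taken in the positive
slope region. That region contains at most $(kq+1)^{k-1}$ kfsm periodic
orbits with any given rotation number $p/q$.
\end{enumerate}
\end{theorem}

The idea is to prescribe the share of time that an orbit spends in each
of the $k$ sheets of the cover. An orbit slower than $\alpha$ gives a
lower barrier and a faster one gives an upper barrier
(Section~\ref{barsec}). The barriers satisfy inequalities rather than
equations, so they remain barriers when their parameter is stretched
by a slightly different factor in each sheet. A monotone iteration then
finds an ordered invariant set between them (Section~\ref{consec}). The
stretch factors can be read off from any orbit of this set, and $k-1$ of
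them are free. Varying them continuously gives (a), and varying them in
a lattice of mesh $k/q$ gives (b) (Section~\ref{proofsec}).

The proof in \cite{B} goes through symbolic covering spaces, kneading
data, a classification of symbolic kfsm sets by a Hedlund-Morse (HM)
construction, the Hausdorff continuity of that construction away from
resonances, and a structure theorem for rational parameters. None of
these is needed here, and the one outside result used for
Theorem~\ref{main} is the equidistribution of irrational rotations.
Section~\ref{last}, which is not part of that proof, recovers the
classification \cite[Theorem 1.1]{B} as well. We do not revisit the
results of \cite{B} on resonances and on the rotation number diagram.

Our tools have a long history. Describing an ordered invariant set by a
monotone hull function is standard in Aubry-Mather theory (see
\cite{M82}). Trapping orbits between sub- and supersolutions, and making
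these from envelopes of translates, is the method Angenent \cite{Ang}
developed for monotone recurrence relations. See \cite{ZQ} for rotation
sets, and \cite{WQ} for Mather's disks, in that setting. Our parameter is
essentially Boyland's skewness. Similar parameters occur in
\cite{Gold, KMR}, and the count in (c) follows the idea behind
Goldberg's deployment sequences \cite{Gold}. What the present argument
adds is the alignment of the two barriers across a common gap, followed
by the sheet-by-sheet change of parameter.

\section{Preliminaries}\label{prelim}

\subsection{Circle maps and kfsm sets}
Fix an integer $k\geq 1$ and a continuous map $g$ of $S^1=\R/\Z$ with a
lift $\tg$ satisfying $\tg(x+1)=\tg(x)+1$. The lift induces a map $\tg_k$
of $S_k=\R/k\Z$, and $\pi_k:S_k\to S^1$ is the projection. The
\textit{rotation number} of $x\in\R$, and of its projections, is
$\rho(x)=\lim \tg^n(x)/n$ if this limit exists. The set of all rotation
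numbers is $\rho(g)$.

A set $K\subset\R$ is \textit{kfsm} if $\tg(K)\subset K$, $K+k=K$, and
$\tg$ is nondecreasing on $K$. A subset of $S_k$ or $S^1$ is kfsm if it
is the projection of such a set. Invariant subsets of a kfsm set in
$S_k$ or $S^1$ are again kfsm. An invariant set is \textit{recurrent} if
all its points are recurrent.

A minimal set is \textit{semi-Denjoy} if it is conjugate to the minimal
set of a continuous degree-one circle map with nondecreasing lift and
irrational rotation number. Such a set carries a unique invariant
probability measure, and the \textit{weak topology} on these sets is that
of their measures.

\subsection{The class $\cG$}
A map is in the class $\cG$ of \cite{B} if $\tg$ is piecewise smooth and,
for some $0<b<1$, we have $\tg'>1$ on $[0,b]$, $\tg$ is decreasing on
$[b,1]$, and $0\leq\tg(0)<\tg(b)\leq b+1$. Its \textit{positive slope
region} is $P=[0,b]+\Z$, or the projection of this set. For $x<y$ in the
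same component of $P$,
\begin{equation}\label{expand}
\tg(y)-\tg(x)>y-x.
\end{equation}
We assume $g\in\cG$ only where this is stated.

\subsection{Hull functions}
\begin{definition}
A \textit{hull function} with rotation number $\omega$ is a
nondecreasing, right-continuous $\phi:\R\to\R$ with
\begin{equation}\label{hull}
\phi(t+k)=\phi(t)+k \quad\text{and}\quad \tg(\phi(t))=\phi(t+\omega).
\end{equation}
\end{definition}
The left limit $\phi^-(t)=\phi(t-)$ also satisfies \eqref{hull}. Put
$$
K_\phi=\Cl(\phi(\R))=\phi(\R)\cup\phi^-(\R),
$$
and let $Z_\phi$ be its projection to $S_k$. Let $\lambda_\phi$ be the
image under $\phi$ of normalized Lebesgue measure on $S_k$. It is
$\tg_k$-invariant by \eqref{hull}.

\begin{lemma}\label{hulllem}
The set $Z_\phi$ is kfsm and all its points have rotation number
$\omega$.
\begin{enumerate}[(a)]
\item If $\omega$ is rational, every point of $Z_\phi$ is periodic.
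\item If $\omega$ is irrational, $Z_\phi$ is a semi-Denjoy minimal set
and $\lambda_\phi$ is its only invariant probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi(s)<\phi(t)$, then $s<t$ and so
$\tg(\phi(s))\leq\tg(\phi(t))$. By continuity $\tg$ is nondecreasing on
$K_\phi$. The rotation number is $\omega$ because $\phi(t)-t$ is bounded.
If $\omega=p/q$, then $\tg^{kq}(x)=x+kp$ on $K_\phi$, which gives (a).

For (b) we use Weyl's theorem \cite[Chapter 1]{KN}: along every orbit of
an irrational rotation, the averages of a Riemann integrable function
converge to its mean. If $f$ is continuous on $S_k$, then $f\circ\phi$
and $f\circ\phi^-$ are bounded, and they are continuous and equal off a
countable set. Hence the Birkhoff averages of $f$ converge to
$\int f\,d\lambda_\phi$ at every point of $Z_\phi$. This proves unique
ergodicity. An open set meeting $Z_\phi$ contains the $\phi$-image of an
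interval, by right continuity. It thus has positive measure and is
visited by every orbit in $Z_\phi$, which proves minimality. Finally,
extending $\tg|_{K_\phi}$ affinely across the gaps of $K_\phi$ gives a
continuous nondecreasing lift of a map of $S_k$. Rescaled to $S^1$, this
map has the irrational rotation number $\omega/k$.
\end{proof}

\section{Barriers from a slow and a fast orbit}\label{barsec}

Call $u:\R\to\R$ a \textit{staircase} if it is nondecreasing and
right-continuous, satisfies $u(t+1)=u(t)+1$, and takes finitely many
values on $[0,1]$. Its nonempty level sets are its \textit{steps}. They
are bounded intervals, closed on the left and open on the right.

\begin{lemma}\label{barrier}
Let $\beta_-<\beta_+$ lie in $\Intt(\rho(g))$. There are staircases
$u\leq v$ and a closed interval $I$ of length less than one such that,
for all $t$,
\begin{gather}
\tg(u(t))\leq u(t+\beta_-),\qquad \tg(v(t))\geq v(t+\beta_+),
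\label{subsuper}\\
[u(t),v(t)]\subset I+\fl{t}.\label{window}
\end{gather}
If $g\in\cG$, then $u$ can be chosen with values in $P$.
\end{lemma}

\begin{proof}
Pick $x,y\in\R$ with $\rho(x)<\beta_-$ and $\rho(y)>\beta_+$, and set
$$
u(t)=\max_{n\geq 0}\big(\tg^n(x)+\fl{t-n\beta_-}\big),\qquad
v(t)=\min_{n\geq 0}\big(\tg^n(y)+\fl{t-n\beta_+}\big).
$$
Since $\tg^n(x)-n\beta_-\to-\infty$ and $\tg^n(y)-n\beta_+\to+\infty$,
only finitely many $n$ matter, uniformly in $t$. So $u$ and $v$ are
staircases. In each formula, $\tg$ takes the $n$th term at $t$ to the
$(n+1)$st term at $t+\beta_\pm$. This gives \eqref{subsuper}.

If $g\in\cG$, raise every value of $u$ lying in an interval $(j+b,j+1)$,
$j\in\Z$, to $j+1$. The result is a staircase with values in $P$. As $u$
has not decreased and $\tg\circ u$ has not increased, \eqref{subsuper}
still holds.

Next we align the staircases. Consider all pairs consisting of a step of
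$u$ and a step of $v$ such that the value of $v$ is less than the value
of $u$. For such a pair let $a$ be the left endpoint of the step of $u$
and $a'$ the right endpoint of the step of $v$. Because $u(t)-t$ and
$v(t)-t$ are bounded, such pairs exist and the numbers $a'-a$ are bounded
above. These numbers lie in finitely many cosets of $\Z$, so some pair
maximizes $a'-a$. Using this pair, replace $u(t)$ by $u(t+a)$ and $v(t)$
by $v(t+a')$. This preserves \eqref{subsuper}, makes the maximum zero,
and gives $v(0-)<u(0)$.

If $v(t)<u(t)$ for some $t$, the two steps containing $t$ would have
$a\leq t<a'$, contrary to maximality. So $u\leq v$. The interval
$I=[u(0),\,v(0-)+1]$ has length less than one and satisfies
\eqref{window}.
\end{proof}

\section{The construction}\label{consec}

\noindent\textbf{Standing assumption:} In this section $\beta_\pm$, $u$,
$v$ and $I$ are fixed as in Lemma~\ref{barrier}.

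\subsection{Existence and dependence on parameters}
Let $\ell=(\ell_0,\dots,\ell_{k-1})$ have positive entries with sum $k$,
and read its indices mod $k$. Define $s_j$ for $j\in\Z$ by
\begin{equation}\label{sj}
s_0=0,\qquad s_{j+1}=s_j+\ell_j.
\end{equation}
Call $(\omega,\ell)$ \textit{admissible} if
$\beta_-\leq\omega/\ell_j\leq\beta_+$ for all $j$. One may think of
$\omega/\ell_j$ as the speed in the $j$th sheet.

\begin{theorem}\label{construct}
Each admissible pair has a hull function $\phi_{\omega,\ell}$ with
rotation number $\omega$, and these satisfy the following.
\begin{enumerate}[(a)]
\item $\phi_{\omega,\ell}(t)\in I+j$ for $t\in[s_j,s_{j+1})$.
\item If $(\omega,\ell')$ is also admissible and
$\epsilon=\|\ell-\ell'\|_1$, then
$$
\phi_{\omega,\ell}(t-\epsilon)\leq\phi_{\omega,\ell'}(t)
\leq\phi_{\omega,\ell}(t+\epsilon).
$$
\item If $g\in\cG$, then $\phi_{\omega,\ell}$ has values in $P$.
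\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta=\theta_\ell$ be the homeomorphism of $\R$ taking each
$[s_j,s_{j+1}]$ affinely onto $[j,j+1]$. It commutes with translation by
$k$. The difference $\theta(t+\omega)-\theta(t)$ is a weighted average of
the numbers $\omega/\ell_j$, so it lies in $[\beta_-,\beta_+]$. By
\eqref{subsuper}, the functions $U=u\circ\theta$ and $V=v\circ\theta$
therefore satisfy
\begin{equation}\label{UV}
\tg(U(t))\leq U(t+\omega),\qquad \tg(V(t))\geq V(t+\omega).
\end{equation}
Define $\phi_0=U$ and
\begin{equation}\label{iterate}
\phi_{n+1}(t)=\min\{x\geq U(t)\colon \tg(x)\geq\phi_n(t+\omega)\}.
\end{equation}
The set on the right is closed and nonempty, and its minimum is a
nondecreasing function of the two numbers $U(t)$ and $\phi_n(t+\omega)$.
By induction, each $\phi_n$ is nondecreasing, commutes with translation
by $k$, and satisfies $U\leq\phi_n\leq\phi_{n+1}$. Also $\phi_n\leq V$
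for all $n$: this holds for $n=0$, and if it holds for $n$, then $V(t)$
belongs to the set in \eqref{iterate} by \eqref{UV}.

Since $\tg(U(t))\leq U(t+\omega)\leq\phi_n(t+\omega)$, the intermediate
value theorem shows that equality holds at the minimum in
\eqref{iterate}, that is,
$$
\tg(\phi_{n+1}(t))=\phi_n(t+\omega).
$$
Thus $\phi_\infty=\lim\phi_n$ is nondecreasing, lies between $U$ and $V$,
and satisfies \eqref{hull}. Its right limit
$\phi_{\omega,\ell}(t)=\phi_\infty(t+)$ is a hull function, and (a)
follows from \eqref{window}.

For (b), use primes for the objects built from $\ell'$. We have
$|s_j-s_j'|\leq\epsilon$ for all $j$, so
$|\theta_\ell^{-1}-\theta_{\ell'}^{-1}|\leq\epsilon$, and hence
$U'(t)\leq U(t+\epsilon)$. Induction in \eqref{iterate} gives
$\phi_n'(t)\leq\phi_n(t+\epsilon)$. Taking limits yields the second
inequality, and the first follows by symmetry.

For (c), the point $x=\phi_{n+1}(t)$ either equals $U(t)\in P$, or
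satisfies $\tg(y)<\tg(x)$ for all $y$ slightly less than $x$. The latter
is impossible in the open set $\R\setminus P$, where $\tg$ is locally
decreasing. So all the $\phi_n$ take values in the closed set $P$, and
so does $\phi_{\omega,\ell}$.
\end{proof}

\subsection{Injectivity}
Write $K_{\omega,\ell}$ and $Z_{\omega,\ell}$ for the sets defined by
$\phi_{\omega,\ell}$. The next lemma recovers $\ell$ from a single orbit.

\begin{lemma}\label{freq}
Let $(\omega,\ell)$ and $(\omega,\ell')$ be admissible. Assume that
$\omega$ is irrational, or that $\omega=p/q$ in lowest terms and all
entries of $\ell$ and $\ell'$ are integer multiples of $k/q$. If
$x\in K_{\omega,\ell}$ and $x+m\in K_{\omega,\ell'}$ with $m\in\Z$, then
$\ell'_{j+m}=\ell_j$ for all $j$.
\end{lemma}

\begin{proof}
Write $x=\phi_{\omega,\ell}(t)$ or $x=\phi^-_{\omega,\ell}(t)$. The
intervals $I+j$ are closed and disjoint. By Theorem~\ref{construct}(a),
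$\tg^n(x)\in I+j+k\Z$ exactly when $t+n\omega$ lies, mod $k$, in
$[s_j,s_{j+1})$ in the first case, or in $(s_j,s_{j+1}]$ in the second.
The set of such $n$ has density $\ell_j/k$. For irrational $\omega$ this
is Weyl's theorem. For $\omega=p/q$ it holds because $t+n\omega$ cycles
through equally spaced points of $S_k$, and $\ell_j$ is an integer
multiple of their spacing $\gcd(p,k)/q$. The same reasoning applied to
$x+m$ and $I+j+m$ shows that this density is $\ell'_{j+m}/k$.
\end{proof}

\section{Disks of minimal sets and the number of periodic orbits}
\label{proofsec}

We now prove Theorem~\ref{main}. Choose $\beta_-<\alpha<\beta_+$ in
$\Intt(\rho(g))$ and consider the $(k-1)$-dimensional cube
$$
D=\Big\{\ell\colon \sum_{j=0}^{k-1}\ell_j=k,\ \
1-2\delta\leq\ell_j\leq 1-\delta\ \text{ for } 0<j<k\Big\}.
$$
Here $0<\delta<1/2$ is so small that $(\omega,\ell)$ is admissible
whenever $\ell\in D$ and $|\omega-\alpha|\leq\delta$. In a vector of $D$,
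the entry $\ell_0$ is at least one and the others are less than one. So
for $\ell,\ell'\in D$ the conclusion of Lemma~\ref{freq} becomes
\begin{equation}\label{sep}
m\in k\Z\quad\text{and}\quad \ell=\ell'.
\end{equation}

\subsection{Irrational rotation numbers}
\begin{proof}[Proof of Theorem~\ref{main}(a)]
By \eqref{sep}, $\pi_k$ is injective on each $Z_{\alpha,\ell}$ with
$\ell\in D$, and the images for different $\ell$ are disjoint. Each image
is therefore conjugate to $Z_{\alpha,\ell}$. By Lemma~\ref{hulllem} it is
a kfsm semi-Denjoy minimal set with rotation number $\alpha$, and its
invariant measure $\mu_\ell$ is given by
$$
\int f\,d\mu_\ell=\frac1k\int_0^k f(\phi_{\alpha,\ell}(t))\,dt
$$
for continuous $f$ of period one. When $\ell'\to\ell$,
Theorem~\ref{construct}(b) gives
$\phi_{\alpha,\ell'}(t)\to\phi_{\alpha,\ell}(t)$ at every continuity
point of $\phi_{\alpha,\ell}$, and so almost everywhere. By dominated
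convergence $\ell\mapsto\mu_\ell$ is weakly continuous. It is injective
because the supports are disjoint. Since $D$ is compact, it is an
embedding.
\end{proof}

\subsection{Rational rotation numbers}
\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $|p/q-\alpha|\leq\delta$ with $p/q$ in lowest terms. There are at
least $\fl{\delta q/k}^{k-1}$ vectors in $D$ for which
$\ell_1,\dots,\ell_{k-1}$, and hence also $\ell_0$, are integer multiples
of $k/q$. The corresponding sets $\pi_k(Z_{p/q,\ell})$ are disjoint by
\eqref{sep}. By Lemma~\ref{hulllem}, each contains a kfsm periodic orbit
with rotation number $p/q$. Since $\alpha$ is irrational we have
$q_n\to\infty$, so we may take $C=(\delta/(2k))^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The first assertion follows from Theorem~\ref{construct}(c). For the
second, take a kfsm periodic orbit in the positive slope region with
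rotation number $p/q$. Choose a point $x$ in a kfsm lift of it to $\R$,
and let $Y=\{\tg^n(x)\colon n\geq0\}+k\Z$. This set covers a single
periodic orbit of $\tg_k$, of period $M$ say, and $\tg$ is an
order-preserving bijection of $Y$. List $Y$ as
$\dots<y_{-1}<0\leq y_0<y_1<\cdots$. Then
$$
y_{i+M}=y_i+k\quad\text{and}\quad \tg(y_i)=y_{i+r}
$$
for some $r$ prime to $M$. Thus $r/M$ is the reduced form of $p/(kq)$.
In particular $M\leq kq$, and $r$ and $M$ do not depend on the orbit.

The $k$ numbers $\#(Y\cap[j,j+1))$, $0\leq j<k$, have sum $M$, so there
are at most $(kq+1)^{k-1}$ possibilities for them. Suppose two orbits
give the same numbers, with lists $(y_i)$ and $(y_i')$. Then $y_i$ and
$y_i'$ lie in the same component of $P$ for every $i$. The periodic
sequence $|y_i-y_i'|$ attains its maximum at some $i$. If that maximum
were positive, \eqref{expand} would give a larger value at $i+r$. So the
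two orbits coincide.
\end{proof}

\section{The HM construction and interpolated maps}\label{last}

Hull functions also give a quick route to Boyland's description of all
recurrent kfsm sets. In this section $g\in\cG$. Let $\Lambda\subset\R$
consist of the points whose forward orbits stay in $P$, and let
$\Lambda_k$ be its projection to $S_k$.

\subsection{Definitions}
For $x,y\in\Lambda$,
\begin{equation}\label{order}
\fl{\tg^n(x)}\leq\fl{\tg^n(y)}\ \text{ for all } n\geq 0
\quad\text{implies}\quad x\leq y.
\end{equation}
Indeed, if $x>y$, then by induction $\tg^n(x)$ and $\tg^n(y)$ share a
component of $P$ and $\tg^n(x)-\tg^n(y)\geq x-y$. By \eqref{expand} and
compactness, this difference then grows by at least a fixed positive
amount at each step, which is impossible.

On $\Lambda$ the difference $\fl{\tg(x)}-\fl{x}$ is $0$ or $1$. Give $x$
the address $\fl{x}+\fl{\tg(x)}$ mod $2k$, and let $\iota_k(x)$ be the
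sequence of addresses along its orbit. This is the itinerary map of
\cite{B}. It is continuous, and it determines the sequence
$\fl{\tg^n(x)}$ up to adding a constant in $k\Z$. By \eqref{order} it is
injective on $\Lambda_k$.

Now let $\sum\ell_j=k$ and $0\leq\omega\leq\ell_j$ for all $j$. With
$s_j$ as in \eqref{sj}, put $N_\ell(t)=j$ on $[s_j,s_{j+1})$, and give
$t$ the address $N_\ell(t)+N_\ell(t+\omega)$ mod $2k$. Call $t$
\textit{good} if its forward orbit under $t\mapsto t+\omega$ avoids every
$s_j$. Let $B(\omega,\ell)$ be the closure of the set of address
sequences of good points. This is the HM construction of \cite{B}, whose
parameters there are $\nu_{j+1}=\ell_j-\omega$.

Finally, given heights $c_j\in[\tg(j),\tg(j-1+b)]$ with $c_{j+k}=c_j+k$,
the \textit{interpolated map} is
$$
H_c(x)=\begin{cases}
\max\{c_j,\min\{\tg(x),c_{j+1}\}\} & \text{for } x\in[j,j+b],\\
c_{j+1} & \text{for } x\in[j+b,j+1].
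\end{cases}
$$
Since $c_j\leq j+b<c_{j+1}$, it is continuous and nondecreasing.

\subsection{The classification}
\begin{theorem}[cf.\ {\cite[Theorem 1.1]{B}}]\label{tfae}
Let $Z\subset\Lambda_k$ be nonempty, compact and invariant, with preimage
$K\subset\R$. These conditions are equivalent.
\begin{enumerate}[(a)]
\item $Z$ is recurrent and kfsm.
\item $\iota_k(Z)=B(\omega,\ell)$ for some $(\omega,\ell)$.
\item Some $H_c$ agrees with $\tg$ on $K$, and $Z$ is a recurrent set of
the map it induces on $S_k$.
\item $Z=Z_\phi$ for some hull function $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (d) implies (a) by Lemma~\ref{hulllem}.
Given (a), let $c_j$ be the larger of $\tg(j)$ and
$\sup\tg(K\cap(-\infty,j))$. Since $K\subset P$, this is at most
$\tg(j-1+b)$. On $K\cap[j,j+b]$ we have $c_j\leq\tg\leq c_{j+1}$, which
gives (c).

To see that (a) implies (d), we first show that $Z$ is a union of minimal
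sets. Let $X\subset K$ be the preimage of a minimal subset of $Z$, and
let $x\in K$ lie in a gap $(a,a')$ of $X$. By recurrence, some
$F=H_c^n-km$ with $n\geq1$ and $m\in\Z$ takes $x$ into $(a,a')$. As $F$
is nondecreasing and preserves $X$, we get $F(a)\leq a$ and
$F(a')\geq a'$, so $F$ has a fixed point. All orbits of $F$ are then
bounded and monotone. Hence in $S_k$ the orbit of $x$ tends to a periodic
orbit, and being recurrent it is itself periodic.

Choose countably many minimal sets with dense union in $Z$. A weighted
sum of invariant measures on them is an invariant measure with support
$Z$. Lift it to a measure $\mu$ on $\R$ with mass $k$ per period. There
is a nondecreasing, right-continuous $\phi$ carrying Lebesgue measure to
$\mu$, namely an inverse distribution function, and it is unique up to
translation of $t$. It satisfies $\phi(t+k)=\phi(t)+k$ and
$\Cl(\phi(\R))=K$. Since $\tg$ preserves $\mu$ and is nondecreasing on
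$K$, the function $\tg\circ\phi$ is also nondecreasing and
right-continuous and carries Lebesgue measure to $\mu$. So
$\tg(\phi(t))=\phi(t+\omega)$ for some $\omega$, which is (d).

Given (d), translate $t$ so that $\fl{\phi}=N_\ell$ for some $\ell$ with
nonnegative entries. Since $N_\ell(t+\omega)-N_\ell(t)$ is always $0$ or
$1$, we have $0\leq\omega\leq\ell_j$. The address sequence of $t$ is
$\iota_k(\phi(t))$, and the points $\phi(t)$ with $t$ good are dense in
$K$. This gives (b).

Given (b), each good $t$ determines a unique $\psi(t)\in K$ with
$\fl{\tg^n(\psi(t))}=N_\ell(t+n\omega)$ for all $n\geq0$. By
\eqref{order}, $\psi$ is nondecreasing and satisfies \eqref{hull} on the
dense set of good points. Its right limits define a hull function $\phi$
with values in $K$ and $\fl{\phi}=N_\ell$. By the previous paragraph
$\iota_k(Z_\phi)=B(\omega,\ell)=\iota_k(Z)$, and so $Z=Z_\phi$.
\end{proof}

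\begin{remark}
Boyland asks which HM parameters occur for a given $g\in\cG$.
Theorem~\ref{construct} supplies an explicit region:
$B(\omega,\ell)\subset\iota_k(\Lambda_k)$ whenever all the speeds
$\omega/\ell_j$ lie in $\Intt(\rho(g))$. To see this, choose $\beta_\pm$
so that $(\omega,\ell)$ is admissible. In Lemma~\ref{barrier} we have
$v(0-)<u(0)$, while
$$
\tg(v(0-))\geq v(\beta_-)\geq u(\beta_-)\geq\tg(u(0)).
$$
So $v(0-)$ lies to the left of the component $[i,i+b]$ of $P$ that
contains $u(0)$, and thus $I\subset[i,i+1)$. The hull function
$\phi_{\omega,\ell}-i$ then has integer part $N_\ell$, and its
itineraries form $B(\omega,\ell)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ang} S. B. Angenent, \emph{Monotone recurrence relations, their
Birkhoff orbits and topological entropy}, Ergodic Theory Dynam. Systems
\textbf{10} (1990), 15--41.

\bibitem{B} P. Boyland, \emph{On the abundance of $k$-fold semi-monotone
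minimal sets in bimodal circle maps}, arXiv:2203.15960 (2022).

\bibitem{CGT} A. Chenciner, J.-M. Gambaudo, and C. Tresser, \emph{Une
remarque sur la structure des endomorphismes de degr\'e $1$ du cercle},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 145--148.

\bibitem{Gold} L. R. Goldberg, \emph{Fixed points of polynomial maps. I.
Rotation subsets of the circles}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{25} (1992), 679--685.

\bibitem{KMR} V. Knibbeler, B. Mramor, and B. Rink, \emph{The laminations
of a crystal near an anti-continuum limit}, arXiv:1305.7193 (2013).

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution
of sequences}, Wiley, New York, 1974.

\bibitem{M82} J. N. Mather, \emph{Existence of quasi-periodic orbits for
twist homeomorphisms of the annulus}, Topology \textbf{21} (1982),
457--467.

\bibitem{more} J. N. Mather, \emph{More Denjoy minimal sets for area
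preserving diffeomorphisms}, Comment. Math. Helv. \textbf{60} (1985),
508--557.

\bibitem{Mis} M. Misiurewicz, \emph{Twist sets for maps of the circle},
Ergodic Theory Dynam. Systems \textbf{4} (1984), 391--404.

\bibitem{WQ} Y.-N. Wang and W.-X. Qin, \emph{Many Denjoy minimal sets for
monotone recurrence relations}, Nonlinearity \textbf{27} (2014),
2393--2408.

\bibitem{ZQ} T. Zhou and W.-X. Qin, \emph{Pseudo solutions, rotation
sets, and shadowing rotations for monotone recurrence relations},
Math. Z. \textbf{297} (2021), 1673--1692.

\end{thebibliography}

\end{document}
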